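# Copyless Automata and Finite Gluings of Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the register minimisation problem for copyless cost register automata over the rationals, by studying finite unions of lines in spaces of series. For linear updates, the least number of registers, finite or not, can be computed from any weighted automaton. With additive constants, the existence of a copyless automaton remains decidable, but the least number of registers is uncomputable. It stays uncomputable if registers may be multiplied.

## 1 Introduction

In this paper we determine when the number of registers of a *copyless* automaton over a field can be minimised. Cost register automata, introduced by Alur, D'Antoni, Deshmukh, Raghothaman and Yuan [2], are deterministic finite automata that update numerical registers without testing them. They are copyless when no transition uses the contents of a register twice.

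Register minimisation has been studied since the model appeared. It is decidable for updates of the form $x:=y+c$ [3], and undecidable for min-plus automata with copying [1]. Over a field, progress has come from an idea found in the work of Colcombet and Petrişan [7]. Every set of vectors in a finite-dimensional space has a least cover by finitely many subspaces, and these subspaces, glued along their intersections, can serve as the states of an automaton.

Bell and Smertnig [4] showed how to compute this cover, which they call the linear hull, and thereby decided whether a weighted automaton can be made deterministic. Benalioua, Lhote and Reynier [5] used it to minimise registers for linear and for affine updates *when copying is allowed*. They left the copyless case open.

For linear updates, the copyless problem asks for the *degree of sequentiality*: the least number of deterministic weighted automata whose sum is a given series. Kostolányi [12] studied the resulting hierarchy over fields. The results of Puch and Smertnig [15] decide whether the degree is finite when all transition matrices are invertible. To our knowledge, neither finiteness nor the case of two summands was known to be decidable in general.

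We approach these questions through gluings of *lines*. In a copyless automaton with affine updates, each register determines a line of series, and letters send lines into lines. Thus we look for a finite invariant union of lines that spans the relevant configurations, where [7] looks for a union of subspaces that contains them.

We obtain three results. First, the degree of sequentiality of any weighted automaton over a number field is computable, including when it is infinite (Theorem 9). Second, combining this with the minimal cover of [7], we decide whether a weighted automaton is equivalent to a copyless automaton with affine updates (Theorem 10). Third, register minimisation for these automata is undecidable, even for a fixed target number of registers, and the same holds in the full model where registers can be multiplied (Theorem 15).

Section 2 explains the main phenomena on examples. Section 3 contains the two algorithms, and Section 4 the undecidability proof. In Section 5 we compare the constructions with earlier ones and state what remains open.

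## 2 Computing without copying

This section is informal, and the later proofs do not depend on it.

**Running example.** Consider an automaton over $\{a,\#\}$ with one state and two registers, both initially $1$. It performs
$$a:\ (x,y):=(2x,3y),\qquad \#:\ (x,y):=(x,x),$$
and outputs $x+y$. Call its series $g$. Started from the values $(x,y)$, it computes a series $xg_x+yg_y$. Reading a letter acts on these two series by
$$g_xa=2g_x,\qquad g_ya=3g_y,\qquad g_x\#=g_x+g_y,\qquad g_y\#=0.$$

**Is the copy necessary?** If inputs contain at most $r$ letters $\#$, we can maintain $r$ spare copies of $x$ from the start and spend one at each $\#$. Without such a bound, no supply is large enough. The series $g_x$ and $g_y$ grow at different rates under $a$, so they cannot share a register, and the cost of $g$ is the sum of their costs. But $g_x$ costs at least as much as $g$, because $g_x\#=g$. Hence the cost is infinite.

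Our first algorithm makes this reasoning complete. It follows a vector until its line repeats or until it splits into eigenvectors, and then treats the eigenvectors separately.

**What constants change.** Replace the update for $\#$ by $(x,y):=(1,1)$, and call the new series $h$. This automaton is copyless, although the same argument shows that no copyless automaton with linear updates computes $h$. Constants allow a register to be used again after it has been spent.

**Hidden parameters.** Suppose that four registers must hold two vectors of the plane, whose coordinates can all be incremented. The automaton may store the first vector in the basis $(1,t),(0,1)$ and the second in the basis $(1,t'),(0,1)$. It remembers $t$ and $t'$ in its state, and increments only add constants to registers.

Now let a letter request the sum of the two vectors, and also start two new counters. The sum has to fit in two registers, and this can be done without copying exactly when $t=t'$. So the possible continuations of the input impose equations on parameters that the series itself does not mention. We shall make these parameters follow an arbitrary polynomial relation. Since there are finitely many states, they must then enter a cycle, and the existence of a cycle is undecidable.

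## 3 Removing copies

We first relate registers to lines. We then prove that the cost of a series is additive over eigenvectors, and derive the algorithms. Section 3.1 applies to any field $K$. In Sections 3.2 to 3.4, $K$ is a number field.

### 3.1 Copyless automata, sequential series

A *series* over a finite alphabet $A$ is a map $f\colon A^*\to K$. Its *residual* by a word $u$ is the series $fu\colon w\mapsto f(uw)$. Words thus act linearly on series, and we write all linear maps on the right. A series is computed by a weighted automaton exactly when its residuals span a finite-dimensional space. This space, with the action of the letters, can be computed from the automaton [17].

**Definition 1 (copyless automata).** An *automaton with $k$ registers* is a complete deterministic finite automaton, together with an initial valuation in $K^k$, an output expression for each state, and a simultaneous assignment of $k$ expressions to the registers for each transition.

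Expressions are *linear* if they have the form $\sum_i\lambda_ix_i$, and *affine* if they have the form $c+\sum_i\lambda_ix_i$. *Polynomial* expressions are arbitrary terms built from registers and constants with $+$ and $\times$.

The automaton is *copyless* if every register occurs at most once in the $k$ expressions of a transition taken together, and at most once in each output expression. We write $\operatorname{lin}(f)$, $\operatorname{aff}(f)$ and $\operatorname{pol}(f)$ for the least number of registers of a copyless automaton of each kind computing $f$. The value is $\infty$ if there is no such automaton.

Clearly $\operatorname{pol}\le\operatorname{aff}\le\operatorname{lin}$. A *line* is a one-dimensional subspace. A series is *sequential* if its residuals lie in finitely many lines, or equivalently if a deterministic weighted automaton with initial and final weights computes it.

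**Lemma 2.** *In a copyless affine automaton, the series computed from state $q$ and valuation $r$ has the form $c_q+\sum_i r_is_{q,i}$, where the $s_{q,i}$ are sequential. Moreover, $\operatorname{lin}(f)$ is the least number of sequential series whose sum is $f$.*

*Proof.* The dependence on $r$ is affine, which defines $c_q$ and $s_{q,i}$. A transition $q\xrightarrow{a}q'$ sends register $i$ to at most one register $j$. Comparing coefficients of $r_i$ shows that $s_{q,i}a$ is zero or a multiple of $s_{q',j}$. So each $s_{q,i}$ is sequential.

In a linear automaton $c_q=0$, so $k$ registers give $k$ sequential summands. Conversely, a sequential series needs only one register: the state records the line of the current residual, and the register records its coordinate on that line. Such automata can be run in parallel. ∎

It follows that $\operatorname{lin}$ is subadditive, is invariant under nonzero scalars, vanishes only at $0$, and satisfies $\operatorname{lin}(fu)\le\operatorname{lin}(f)$. We use these facts freely.

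### 3.2 Splitting along a word

Fix a series $f$ given by a weighted automaton. Let $V$ be the span of its residuals, and let $n=\dim V$. Kernels, ranks and eigenvalues of words refer to their action on $V$, unless stated otherwise.

**Definition 3 (neat words).** A nonempty word $v$ is *neat* if $V=\ker v\oplus Vv$ and no quotient of two distinct nonzero eigenvalues of $v$ in $\overline K$ is a root of unity.

Neatness is decidable, and a neat word $v$ acts bijectively on $Vv$. For $\lambda\in K^\times$, let $\pi^v_\lambda$ be the projection of $V$ onto the generalised eigenspace of $\lambda$, along the other primary components of $v$. It is zero if $\lambda$ is not an eigenvalue.

**Lemma 4.** *Let $v$ be neat and $\xi\in V$. If $\xi v$ is not a sum of eigenvectors of $v$ in $V$, then $\operatorname{lin}(\xi v)=\infty$. Otherwise*
$$\xi v=\sum_{\lambda\in K^\times}\lambda\,\xi\pi^v_\lambda\qquad\text{and}\qquad\operatorname{lin}(\xi v)=\sum_{\lambda\in K^\times}\operatorname{lin}(\xi\pi^v_\lambda).$$
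*In both cases, $\sum_\lambda\operatorname{lin}(\xi\pi^v_\lambda)\le\operatorname{lin}(\xi)$.*

*Proof.* Put $\eta=\xi v$. Suppose first that $\eta=\sum_\lambda\eta_\lambda$, where the $\eta_\lambda$ are eigenvectors for distinct eigenvalues $\lambda$. They belong to the invariant subspace $Vv$, so each $\lambda$ is nonzero. Since $\xi\pi^v_\lambda v=\eta_\lambda$ and $v$ is injective on the image of $\pi^v_\lambda$, we have $\eta_\lambda=\lambda\,\xi\pi^v_\lambda$. This gives the first equality, and subadditivity gives $\le$ in the second.

Now suppose that $\eta=s_1+\dots+s_k$ with each $s_i$ sequential. These series need not belong to $V$. It remains to show that $\eta$ has a decomposition as above, with $\sum_\lambda\operatorname{lin}(\eta_\lambda)\le k$.

The word $v$ acts on the finite set consisting of $\{0\}$ and the lines spanned by residuals of the $s_i$. Choose $M\ge1$ such that $v^M$ acts idempotently on this set. Then each nonzero $s_iv^M$ is an eigenvector of $v^M$, with an eigenvalue $c_i\in K^\times$.

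Let $\Pi(X)=\prod_c(X^M-c)$, where $c$ ranges over the distinct values $c_i$. Then $\Pi(v)$ annihilates $\eta v^M$. It also annihilates $\eta$, because $v$ is injective on $Vv$. So the minimal polynomial of $v$ at $\eta$ divides $\Pi$, and is squarefree. Two roots of one of its irreducible factors are nonzero eigenvalues of $v$ with the same $M$-th power, hence are equal by neatness. All its factors are therefore linear, which gives $\eta=\sum_\lambda\eta_\lambda$.

By neatness again, the numbers $\lambda^M$ are distinct. The eigenspaces of $v^M$ in the space of all series are independent. Comparing the two decompositions of $\eta v^M$ thus yields
$$\lambda^M\eta_\lambda=\sum_{i:\ c_i=\lambda^M}s_iv^M .$$
Each index $i$ is used at most once, so $\sum_\lambda\operatorname{lin}(\eta_\lambda)\le k$.

The last assertion follows from $\operatorname{lin}(\xi v)\le\operatorname{lin}(\xi)$. ∎

The next lemma shows that neat words cannot be avoided. Its last step is the classical argument that congruence subgroups are neat, from which we borrow the name [6].

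**Lemma 5.** *Every sufficiently long word has a factor $zv$ with $v$ neat and $Vz=Vv$.*

*Proof.* Otherwise the words without such a factor form an infinite language closed under factors. Every such language contains all the finite factors of some uniformly recurrent infinite word, that is, one in which every factor recurs with bounded gaps [9].

Let $z$ be a nonempty factor of least rank of this infinite word. Write the word as $y_0zy_1zy_2z\cdots$, with the $y_i$ of bounded length. For $i\ge1$, the word $zy_iz$ has the same rank as $z$, so $y_iz$ restricts to an automorphism $G_i$ of $Vz$.

There are finitely many different $G_i$. In a fixed basis, they and their inverses have entries in $R=\mathcal O_K[1/m]$ for some integer $m\ge 1$. Choose an odd prime $p$ not dividing $m$. Since $R/pR$ is finite, there are $i<j$ such that $G=G_{i+1}\cdots G_j$ is the identity modulo $p$. Put $v=y_{i+1}z\cdots y_jz$. Then $zv$ is a factor, $Vv=Vz$, and $v$ acts on this space as $G$. In particular $V=\ker v\oplus Vv$.

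The eigenvalues of $G$ and $G^{-1}$ have the form $1+p\theta$ with $\theta$ integral over $\mathbb Z[1/m]$. Hence so does any quotient $\zeta$ of eigenvalues of $G$. If $\zeta$ is a root of unity, then $(\zeta-1)/p$ is also integral over $\mathbb Z[1/p]$, so it is an algebraic integer. All its conjugates have modulus less than $1$, so it is zero. Thus $v$ is neat, a contradiction. ∎

### 3.3 Computing the degree of sequentiality

Let $\xi\in V$ be nonzero. A word $w$ is a *return* if $\xi w$ is a scalar multiple, possibly zero, of $\xi w'$ for a proper prefix $w'$ of $w$. It is an *exit* if it is not a return and can be written $w=uv$, with $v$ neat and $\xi w$ not an eigenvector of $v$. We fix one such factorisation for each exit.

The *unfolding* of $\xi$ is the prefix tree of $A^*$, with each branch cut at its first return or exit.

**Lemma 6.** *The unfolding is finite and computable. If $E$ is its set of exits, then*
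$$\operatorname{lin}(\xi)=\max\bigl(\{1\}\cup\{\operatorname{lin}(\xi w):w\in E\}\bigr).$$

*Proof.* A sufficiently long word has a prefix $uzv$ with $zv$ as in Lemma 5. Put $\zeta=\xi uz\in Vv$. If $\zeta v$ is zero or an eigenvector of $v$, then it is a multiple of $\zeta$, by injectivity on $Vv$. So $uzv$ is a return or an exit. Hence the unfolding is finite, and it can be built by direct exploration.

Let $k$ be the right-hand side. Clearly $\operatorname{lin}(\xi)\ge k$. If $k$ is finite, write $\xi w=s_{w,1}+\dots+s_{w,k}$ with sequential summands, for each $w\in E$.

For $1\le i\le k$, define a linear automaton with one register, initially $1$. It follows the input down the unfolding. At a return with $\xi w=\lambda\xi w'$, it multiplies its register by $\lambda$ and goes back to $w'$. At an exit $w$, it continues as an automaton for $s_{w,i}$, scaled by the register. At an inner node $w$, it outputs its register multiplied by $\xi(w)/k$.

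Until an exit is reached, the $k$ automata share the same node $w$ and the same value $r$, and the current residual of $\xi$ is $r\,\xi w$. Their sum therefore computes $\xi$. ∎

Say that $\xi$ *fails* if, for some exit $uv\in E$, the vector $\xi uv$ is not a sum of eigenvectors of $v$ in $V$. Then $\operatorname{lin}(\xi)=\infty$. Otherwise, Lemmas 4 and 6 give
$$\operatorname{lin}(\xi)=\max\Bigl(\{1\}\cup\Bigl\{\sum_\lambda\operatorname{lin}(\xi u\pi^v_\lambda):uv\in E\Bigr\}\Bigr).\tag{1}$$

In the latter case, the *children* of $\xi$ are the nonzero vectors $\xi u\pi^v_\lambda$ in (1). Each exit contributes at least two. Starting from $f\ne0$, this defines a finitely branching *splitting tree*, all of whose nodes $\xi$ satisfy $\operatorname{lin}(\xi)\le\operatorname{lin}(f)$.

We need to know when to stop exploring this tree. For this we use a variant of Reutenauer's iteration lemma [16], proved by the exterior algebra argument also used in [10].

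**Lemma 7.** *One can compute from $n$ an integer $N$ with the following property. For all endomorphisms $T_1,\dots,T_N$ of $V$, there are $0\le a<b<c\le N$ such that $S=T_{a+1}\cdots T_b$ and $T=T_{a+1}\cdots T_c$ satisfy $\operatorname{rk}S=\operatorname{rk}T=\operatorname{rk}T^2$.*

*Proof.* Colour each pair $i<j$ by the ranks of $T_{i+1}\cdots T_j$ and of its square. By Ramsey's theorem, for a computable $N$ there is a monochromatic set $i_0<\dots<i_m$ with $m=2^n+2$. Let $(r,r')$ be its colour. It suffices to prove $r'=r$.

Suppose $r'<r$. The $r$-th exterior power of the product between $i_{h-1}$ and $i_h$ has rank one. Write it as $\beta_h\alpha_h$, a column times a row. Two consecutive products compose to a map of rank $r$, so $\alpha_h\beta_{h+1}\ne0$.

For $h\le j$, the exterior power of the product between $i_{h-1}$ and $i_j$ is a nonzero multiple of $\beta_h\alpha_j$. Its square is zero, so $\alpha_j\beta_h=0$. The matrix $(\alpha_j\beta_{h+1})_{1\le j,h<m}$ is therefore triangular with nonzero diagonal. Its rank $m-1$ exceeds $\dim\Lambda^rV$, which is impossible. ∎

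**Lemma 8.** *If the splitting tree has a branch with $N$ edges, then $\operatorname{lin}(f)=\infty$.*

*Proof.* Write the branch as $\xi_0,\dots,\xi_N$, where $\xi_i=\xi_{i-1}T_i$ and $T_i$ has the form $u\pi^v_\lambda$. Another child from the same exit gives $T_i'=u\pi^v_\mu$, with $\mu\ne\lambda$ and $\xi_{i-1}T'_i\ne0$. By Lemma 4, every $\zeta\in V$ satisfies
$$\operatorname{lin}(\zeta T_i)+\operatorname{lin}(\zeta T'_i)\le\operatorname{lin}(\zeta).\tag{2}$$

Take $a,b,c,S,T$ from Lemma 7. Then $\ker S=\ker T$ and $V=\ker T\oplus VT$. Let $\zeta$ be the component of $\xi_a$ in $VT$, so that $\xi_aT^jS=\zeta T^jS$ for all $j\ge0$.

Since $T$ is invertible on $VT$, for every $J$ the vector $\zeta$ is a linear combination of the $\zeta T^j$ with $j\ge J$. As $\zeta ST'_{b+1}=\xi_bT'_{b+1}\ne0$, it follows that $\xi_aT^jST'_{b+1}\ne0$ for infinitely many $j$.

Suppose $\operatorname{lin}(f)$ is finite. By (2), the natural numbers $\operatorname{lin}(\xi_aT^j)$ form a nonincreasing sequence. For each of the infinitely many $j$ just found, (2) also gives
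$$\operatorname{lin}(\xi_aT^{j+1})\le\operatorname{lin}(\xi_aT^jST_{b+1})<\operatorname{lin}(\xi_aT^jS)\le\operatorname{lin}(\xi_aT^j).$$
This is a contradiction. ∎

**Theorem 9.** *Given a weighted automaton over a number field computing $f$, one can compute $\operatorname{lin}(f)\in\mathbb N\cup\{\infty\}$. If it is finite, one can construct a copyless linear automaton for $f$ with that many registers.*

*Proof.* The case $f=0$ is immediate. Otherwise, build the splitting tree down to depth $N$. If a node fails or depth $N$ is reached, the answer is $\infty$. If not, the whole tree has been built, and we evaluate (1) from the leaves upwards. The first equality of Lemma 4 and the construction of Lemma 6 produce an optimal decomposition into sequential series at each node. ∎

### 3.4 Affine updates and the minimal cover

We use two published results. Every subset of a finite-dimensional space is contained in a least finite union of subspaces, whose maximal subspaces we call its *components* [7]. For the set of reachable vectors of a weighted automaton over a number field, the components are computable [4]. Recall also that, over an infinite field, a subspace covered by finitely many subspaces lies in one of them.

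Apply this to the set $\{(1,fu):u\in A^*\}\subseteq K\times V$. Let $H_1,\dots,H_m$ be the components, and put $W_i=\{\eta:(0,\eta)\in H_i\}$. Let $\mathcal S$ be the space of all finite sums of sequential series.

**Theorem 10.** *The following conditions are equivalent:*

1. *$\operatorname{aff}(f)$ is finite;*
2. *the residuals of $f$ lie in finitely many cosets of $\mathcal S$;*
3. *every $W_i$ is contained in $\mathcal S$.*

*Hence it is decidable whether a weighted automaton over a number field is equivalent to a copyless affine automaton.*

*Proof.* Lemma 2 shows that 1 implies 2. If $(1,fu)$ and $(1,fu')$ lie in $H_i$, then $fu-fu'\in W_i$, so 3 implies 2.

Assume 2, and choose a residual $c_q$ in each coset $q$ that contains one, with $f$ representing its own coset. The finitely many subspaces
$$K(1,c_q)+\bigl(\{0\}\times(\mathcal S\cap V)\bigr)$$
cover all the vectors $(1,fu)$. By minimality each $H_i$ lies in one of them, which proves 3.

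We also derive 1 from 2. Since $\mathcal S$ is closed under residuals, letters act on the cosets $q$, which we take as states. Write each difference $c_qa-c_{qa}\in\mathcal S$ as a sum of sequential series. The nonzero residuals of all these summands span finitely many lines $Ks_1,\dots,Ks_k$.

After reading $u$, the automaton holds values $r_i$ such that $fu=c_q+\sum_ir_is_i$. Each $s_ia$ is a multiple of a single $s_j$, and $c_qa-c_{qa}$ contributes only constants. So the updates are affine and copyless. The initial values are $0$, and the output is $c_q(\varepsilon)+\sum_ir_is_i(\varepsilon)$.

Finally, condition 3 is decided by applying Theorem 9 to a basis of each $W_i$. ∎

For the series $g$ of Section 2, the cover is all of $K\times V$, since no proper subspace contains infinitely many vectors $(1,2^j,3^j)$. Thus $\operatorname{aff}(g)=\operatorname{lin}(g)=\infty$. For $h$ there is again one component, but $W_1$ is spanned by the sequential series $a^j\mapsto2^j$ and $a^j\mapsto3^j$, extended by zero outside $a^*$.

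## 4 Gluings of frames

Theorem 10 says nothing about the optimal number of registers, and we now show that it cannot be computed. In this section $K$ is any field of characteristic zero.

### 4.1 The frames of an automaton

**Definition 11 (frames and specifications).** A *frame* is a union of $k$ lines that span $K^k$. A frame $F$ *passes* a matrix $M$ if $FM$ is contained in a frame, that is, if the distinct lines of $FM$ are linearly independent.

A *specification* consists of two finite sets of $k\times k$ matrices, called *updates* and *tests*. A *solution* is a nonempty finite set $\mathcal F$ of frames such that every $F\in\mathcal F$ passes all the tests and, for every update $M$, satisfies $FM\subseteq F'$ for some $F'\in\mathcal F$.

To a specification we associate a series $f$. Its alphabet consists of the updates, the tests, increments $\mathsf{inc}_1,\dots,\mathsf{inc}_k$, and letters $\mathsf{out}_1,\dots,\mathsf{out}_k$. A word is *open* if it consists of updates and increments. It is *tested* if it consists of an open word, then one test, then increments.

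An open or tested word $u$ determines a vector $\langle u\rangle\in K^k$. Start from $0$, add the standard basis vector $e_j$ on reading $\mathsf{inc}_j$, and multiply by $M$ on reading a matrix $M$. We set $f(u\,\mathsf{out}_j)=\langle u\rangle_j$, and $f=0$ on all other words.

Consider a copyless polynomial automaton for $f$ with $k$ registers. For a state $q$ and a valuation $r$, let $\Phi_q(r)\in K^k$ list the outputs obtained by reading each letter $\mathsf{out}_j$ from $(q,r)$. The map $\Phi_q$ is polynomial. If an open or tested word $u$ leads to $(q,r)$, then $\Phi_q(r)=\langle u\rangle$.

Call $q$ *settled* if every state reachable from $q$ by increments can return to $q$ by increments. From any state, increments can lead to a settled state. The next lemma shows that multiplication of registers brings no advantage there.

**Lemma 12.** *Suppose that an open or tested word $u$ leads to a settled state $q$. Let $R$ be the set of valuations reached at $q$ by reading $u$ followed by increments. Then no nonzero polynomial vanishes on $R$, and $\Phi_q$ is an affine bijection.*

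*Proof.* Write $\Phi=\Phi_q$. Repeating $\mathsf{inc}_j$ from $q$ leads to a cycle, from which one can return to $q$. So there are two loops of increments at $q$ whose effects on $\langle\cdot\rangle$ differ by a nonzero multiple of $e_j$. We can therefore choose loops of increments $z_1,\dots,z_k$ at $q$ whose effects $\tau_1,\dots,\tau_k$ are linearly independent.

The set $\Phi(R)$ contains $\langle u\rangle+\sum_j\mathbb N\tau_j$, on which no nonzero polynomial vanishes. Hence the coordinates of $\Phi$ are algebraically independent, and $K(r_1,\dots,r_k)$ is a finite extension of $K(\Phi)$. A nonzero polynomial $p(r)$ thus satisfies a relation $\sum_ia_i(\Phi)p^i=0$ with polynomials $a_i$ and $a_0\ne0$. If $p$ vanished on $R$, then $a_0$ would vanish on $\Phi(R)$. This proves the first assertion.

Let $\gamma_j$ be the map on valuations induced by $z_j$. The equation
$$\Phi\circ\gamma_j=\Phi+\tau_j\tag{3}$$
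holds on $R$, hence identically. The coordinates of $\gamma_j$ are therefore algebraically independent, and none is constant. A composition of copyless updates is copyless, so each of the $k$ coordinates contains exactly one occurrence of a register. Thus $\gamma_j$ permutes the registers and applies an affine bijection to each. Replacing $z_j$ by a power, and $\tau_j$ by the corresponding multiple, we may assume that $\gamma_j$ acts by $r_i\mapsto\alpha_ir_i+\beta_i$.

Factor $\gamma_j$ into two commuting maps: $\sigma$ acts on the coordinates with $\alpha_i\ne1$, and a translation acts on the others. On polynomials of degree at most $\deg\Phi$, substitution by $\sigma$ is diagonalisable and substitution by the translation is unipotent. So the generalised $1$-eigenspace of substitution by $\gamma_j$ is the space fixed by $\sigma$. By (3), it contains the coordinates of $\Phi$.

Hence $\sigma$ induces an automorphism of the finite extension $K(r_1,\dots,r_k)/K(\Phi)$, and has finite order. Taking a further power, we may assume that $\gamma_j$ is the translation by a vector $\rho_j$. Now (3) gives
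$$\Phi\Bigl(\sum_jt_j\rho_j\Bigr)=\Phi(0)+\sum_jt_j\tau_j$$
for all $t\in\mathbb N^k$, hence for all $t\in K^k$. As the $\tau_j$ are independent, the $\rho_j$ form a basis, and $\Phi$ is an affine bijection. ∎

**Lemma 13.** *The following are equivalent: the specification has a solution; $\operatorname{aff}(f)\le k$; $\operatorname{pol}(f)\le k$.*

*Proof.* Given a solution, we keep a frame in the state, with a fixed generator for each of its lines. The registers hold the coordinates of $\langle u\rangle$ in this basis. Increments add constants. On an update $M$, we move from $F$ to a frame of the solution containing $FM$. On a test $M$, we move to any frame containing $FM$. These assignments are copyless because lines are sent into lines. Finally, $\mathsf{out}_j$ evaluates one linear form. So $\operatorname{aff}(f)\le k$, which implies $\operatorname{pol}(f)\le k$.

Conversely, take a copyless polynomial automaton with $k$ registers, adding unused ones if necessary. For a state $q$ as in Lemma 12, let $F_q$ be the image of the coordinate axes under the linear part of $\Phi_q$. This is a frame. Let $\mathcal F$ consist of the $F_q$ for the settled states $q$ reached by open words.

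Take such a state $q$ and an update or test $M$. Choose a word $y$ of increments such that $My$ leads from $q$ to a settled state $q'$, and let $\gamma$ be the induced map on valuations. The equation
$$\Phi_{q'}(\gamma(r))=\Phi_q(r)M+\langle y\rangle$$
holds on the set $R$ of Lemma 12, hence identically. Since $\Phi_q$ and $\Phi_{q'}$ are affine bijections, $\gamma$ is affine. Since it is copyless, its linear part sends each axis into an axis. Thus $F_qM\subseteq F_{q'}$. When $M$ is an update, $F_{q'}\in\mathcal F$. So $\mathcal F$ is a solution. ∎

### 4.2 Arithmetic in frames

We now express polynomial equations by tests. Encoding arithmetic through incidences between subspaces goes back to von Staudt, and underlies Mnëv's universality theorem [14]. Here we also use the finiteness of a solution, in order to single out the natural numbers inside $K$.

**Lemma 14.** *From a polynomial $P\in\mathbb Z[X_1,\dots,X_m]$ one can construct a specification with integer matrices that has a solution if and only if $P$ has a root in $\mathbb N^m$. Its updates send coordinate axes into coordinate axes.*

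*Proof.* For $x,x'\in K^m$, write $x\to x'$ if $x'=x+e_i$ for some $i$, or if $P(x)=0$ and $x'=0$. A root in $\mathbb N^m$ gives a cycle of this relation. Conversely, in characteristic zero every cycle contains a step of the second kind, so it visits $0$. The next step of that kind is taken at a root in $\mathbb N^m$. It therefore suffices to express the existence of a cycle.

**The equations.** The relation $\to$ is a finite union of algebraic sets, so it is defined by a system of polynomial equations over $\mathbb Z$. Name every subterm by a new variable. This gives a system $\mathcal E$ in variables $t_1,\dots,t_n$, the first $2m$ of which are $(x,x')$, such that $x\to x'$ exactly when $(x,x')$ extends to a solution of $\mathcal E$. The extension is integral when $x$ and $x'$ are.

Each equation is affine or has the form $t_at_b=t_c$. We replace the latter kind by *weak products*, of the form
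$$t_a(t_at_b-t_c)=0.$$
To do so, introduce variables equal to $t_a+1$ and $t_c+t_b$, and impose weak products on the triples $(t_a,t_b,t_c)$ and $(t_a+1,t_b,t_c+t_b)$. These say that $t_at_b-t_c$ is annihilated by both $t_a$ and $t_a+1$, which is equivalent to the original equation.

**The space and the updates.** We take $K^k$ to be a direct sum of the following *blocks*:

- a one-dimensional *anchor*;
- two blocks $B$ and $B'$, each with coordinates $y_0,\dots,y_n$;
- for each weak product, a block $C$ with coordinates $y_1,y_2,y_3$.

There are two updates. The matrix $D$ multiplies the successive blocks by $1,2,3,\dots$. The matrix $S$ sends $B'$ identically onto $B$ and is zero on the other blocks.

In any solution, $D$ permutes the finitely many lines that occur. Some power of $D$ fixes each of them, so each lies in a block. Hence every frame of a solution consists of a frame in each block, and in particular contains the anchor. We analyse the tests on frames of this form. Each test is zero on the blocks that its description does not mention.

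**Fixing lines.** Let $X$ be a block other than the anchor, and let $e\in X$ be nonzero. Consider the test that is the identity on $X$ and sends the generator of the anchor to $e$. A frame already has $\dim X$ lines in $X$, so it passes exactly when $Ke$ is one of them.

We include this test for $e_1,\dots,e_n$ in $B$ and in $B'$, and for $e_3$ in each $C$. The remaining lines in $B$ and $B'$ are then spanned by unique vectors $(1,t)$ and $(1,t')$, with $t,t'\in K^n$.

**Comparing slopes.** All further tests take values in $K^2$, viewed as a coordinate plane of $K^k$, and send the generator of the anchor to $(0,1)$. A frame passes such a test exactly when all its non-vertical image lines have the same slope.

For an affine form $\ell$ on $K^n$, let $\hat\ell$ be the linear form with $\hat\ell(1,t)=\ell(t)$. The test given by $y\mapsto(y_0,\hat\ell(y))$ on $B$ and by $y\mapsto(y_0,\hat\ell'(y))$ on $B'$ expresses $\ell(t)=\ell'(t')$. We use such tests to impose the affine equations of $\mathcal E$ on $t$, taking $\ell'=0$, and also
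$$t_{m+i}=t'_i\qquad(1\le i\le m).\tag{4}$$

For a weak product on $(t_a,t_b,t_c)$, with block $C$, we add three tests:

- $(y_1,y_2)$ on $C$, together with $(y_0,y_a)$ on $B$;
- $(y_1,y_3)$ on $C$, together with $(y_0,y_c)$ on $B$;
- $(y_2,y_3)$ on $C$, together with $(y_0,y_b)$ on $B$.

Under the first test, the two lines of $C$ other than $Ke_3$ have independent images. For the frame to pass, one of these images must be vertical. So the lines in $C$ are spanned by vectors
$$(1,\alpha,\omega),\qquad(0,1,\beta),\qquad(0,0,1).$$

For such lines, the first test says $\alpha=t_a$ and the second says $\omega=t_c$. Under the third test, the images that can be non-vertical are spanned by $(\alpha,\omega)$, $(1,\beta)$ and $(1,t_b)$. It says that $\beta=t_b$, and that $\alpha=0$ or $\omega=\alpha\beta$. Together, the three tests determine the lines in $C$ and express exactly the weak product.

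**Solutions and cycles.** The frames that respect the blocks and pass all tests are thus parametrised as $F(t,t')$, where $t$ satisfies $\mathcal E$ and (4) holds. Each is fixed by $D$. Moreover, $F(t,t')S\subseteq F(s,s')$ exactly when $s=t'$.

In a solution, following $S$ repeatedly gives a cycle of frames. By (4), the first $m$ coordinates of their parameters form a cycle of $\to$. Conversely, given a cycle of $\to$, extend its successive steps to solutions $t^0,\dots,t^{p-1}$ of $\mathcal E$. The frames $F(t^i,t^{i+1})$, with indices modulo $p$, form a solution. ∎

**Theorem 15.** *There is an integer $k$ such that the following holds over every field of characteristic zero. Given a copyless affine automaton with integer coefficients and $k^2$ registers, computing a series $f$, it is undecidable whether $\operatorname{aff}(f)\le k$, and undecidable whether $\operatorname{pol}(f)\le k$.*

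*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [13], there is a fixed integer polynomial $P(Y,X_1,\dots,X_m)$ for which it is undecidable, given $\nu\in\mathbb N$, whether $P(\nu,X)$ has a root in $\mathbb N^m$. Apply Lemma 14 to $P(\nu,X)$. The number $\nu$ is needed only as the constant in one affine equation, so the dimension $k$ does not depend on it. By Lemma 13, each of the two inequalities for the associated series $f$ is equivalent to the existence of a root.

It remains to present $f$ by a copyless automaton. While the input $u$ is open, keep $k$ copies of $\langle u\rangle$ in the standard basis. This is copyless because the updates send axes into axes. On a test $M$, use the $j$-th copy to compute the $j$-th coordinate of $\langle u\rangle M$. The subsequent increments and the output need no copying. ∎

The theorem also holds for automata over $\mathbb Z$. When a root exists, the frames constructed above have unitriangular integer bases. The images of their generators under a slope test are integer multiples of $(0,1)$ or of a single vector $(1,s)$ with $s\in\mathbb Z$. So the automaton of Lemma 13 can be taken with integer coefficients. When no root exists, there is no automaton with $k$ registers even over $\mathbb Q$.

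## 5 Conclusion

Over the rationals, copyless register minimisation is decidable for linear updates, and undecidable for affine and for polynomial updates. When copying is allowed, both the linear and the affine problem are decidable [5].

Besides [4, 5, 15], the closest predecessors of Section 3 are the work of Jecker and Filiot on finite unions of sequential transducers [11], and that of Daviaud, Jecker, Reynier and Villevalois on the degree of sequentiality over groups [8]. The idea of counting successive divergences between runs comes from there. In those settings the outputs of different runs cannot cancel. Over a field they can, and the summands may even lie outside the span of the residuals. Lemma 4 handles both difficulties by counting eigenvectors in place of runs.

It is natural to ask why the canonical minimisation of [7] does not extend to copyless automata. Finite unions of subspaces are closed under intersection, which leads to a least cover. There is no corresponding least way to complete a few independent lines to a frame. Each register that is freed forces such a choice, and Section 4 shows that consistent choices can encode a Diophantine problem.

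Two questions remain. Our algorithms come with no complexity bound, since Lemma 5 is proved by compactness. We also do not know whether finiteness of $\operatorname{pol}(f)$ is decidable. It differs from finiteness of $\operatorname{aff}(f)$: the running example has $\operatorname{pol}(g)\le3$, as one register can accumulate the power of $2$ contributed by the input before the last $\#$.
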